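\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SK}{\mathcal{K}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Modhol}{\mathrm{Mod}_{\mathrm{hol}}}
\newcommand{\Modleq}{\mathrm{Mod}_{\mathrm{hol}}^{\leq1}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}
\newcommand{\tl}[1]{\widetilde{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
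\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{On the Riemann-Hilbert problem for holonomic $\SD$-modules
and their Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all the pairs of perverse sheaves which occur as the
solution complexes of an algebraic holonomic D-module on the affine line
and of its Fourier transform. No assumption is made on the singularities.
The answer is a finite system of inequalities for the ranks and the
Jordan structures at infinity, and every Newton polygon permitted by the
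ranks is attained. For modules with a moderate irregularity at infinity,
it follows that the reciprocity law of Kudomi and Takeuchi, suitably
refined, is the only relation between the two solution complexes. In this
case we upgrade the law to an equivalence of categories.
\end{abstract}

\section{Introduction}\label{intro}

Let us begin with the definition of the Fourier transform in one
variable. Let $X=\CC_z$ be the affine line and $Y=\CC_w$ the dual line.
By taking global sections, we identify an algebraic holonomic module
$\SM\in\Modhol(\SD_X)$ with a module $M$ over the Weyl algebra
$W=\CC[z,\partial_z]$. If we let $w$ act on $M$ as $\partial_z$ and
$\partial_w$ as $-z$, we obtain the Fourier transform
$\SM^\wedge\in\Modhol(\SD_Y)$. Hence one module has two solution
complexes, $Sol_X(\SM)$ and $Sol_Y(\SM^\wedge)$. Up to a shift, they are
perverse sheaves on the complex planes $X^\an$ and $Y^\an$, and they
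contain the monodromy representations of $\SM$ and $\SM^\wedge$.

Much is known about the passage from a given $\SM$ to $\SM^\wedge$. The
formal structures are related by the stationary phase formula (see
\cite{BE04}, \cite{Gar04}, \cite{Sab08} and \cite{KT23}). The
transformation of the monodromy and Stokes data was studied by Malgrange
\cite{Mal91} and described in general by Mochizuki \cite{Moc18}. For
explicit formulas in special cases, see
D'Agnolo-Hien-Morando-Sabbah \cite{DHMS20} and Dou\c{c}ot-Hohl
\cite{DH26}. For irregular $\SM$, these descriptions take its Stokes data
as an input. A relation between the two solution complexes alone was
found by Kudomi and Takeuchi \cite{KT24} (for regular $\SM$, see also
Sabbah \cite{Sab97}). They consider the category $\Modleq(\SD_X)$ of
modules with a moderate irregularity at infinity, which means that all
the exponential factors at infinity have order $\leq1$. For such modules
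they prove a reciprocity law: an eigenvalue $\lambda\neq1$ has the same
multiplicity in the monodromy at infinity of $\SM$ as $\lambda^{-1}$ has
in that of $\SM^\wedge$.

In this paper we find all the relations, for arbitrary holonomic modules
on the line. Namely, we solve the following Riemann-Hilbert problem:
\emph{given two perverse sheaves, decide whether they are the solution
complexes of a holonomic module and of its Fourier transform.} In fact we
prescribe not only the perverse sheaves but the analytic $\SD$-modules on
both planes, including their Stokes data at the finite singular points.

To state the answer, denote by $\SH_X$ the category of holonomic
$\SD_{X^\an}$-modules with finitely many singular points. For
$\SA\in\SH_X$ let $\rk\SA$ be its generic rank and $\nu(\SA)$ the sum of
the multiplicities of the cotangent fibers in its characteristic cycle.
Its solutions and microsolutions outside a large disk form a diagram
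\begin{equation}
\sigma(\SA)=\Bigl(\Psi(\SA)
\overset{u}{\underset{v}{\rightleftarrows}}\Phi(\SA)\Bigr),
\qquad \dim\Psi(\SA)=\rk\SA,\quad \dim\Phi(\SA)=\nu(\SA),
\end{equation}
which depends only on $Sol_X(\SA)$ (see Section \ref{sec:inf}). We call
it the quiver at infinity of $\SA$. The automorphism $T=1+vu$ of
$\Psi(\SA)$ is the counterclockwise monodromy along a large circle. Let
$J_k(\SA,\lambda)$ be the number of its Jordan blocks of size $\geq k$
with eigenvalue $\lambda$. For $\SA\in\SH_X$ and $\SB\in\SH_Y$ we set
\begin{equation}
r=\rk\SA-\nu(\SB),\qquad r'=\rk\SB-\nu(\SA),\qquad d=r+r'.
\end{equation}
Thus $d$ is the sum of the Euler characteristics of the two solution
complexes. For the eigenvalue $1$, we consider the periodic sequences
\begin{equation}
\begin{split}
&\cdots\overset{v}{\longrightarrow}\Psi(\SA)
\overset{u}{\longrightarrow}\Phi(\SA)
\overset{v}{\longrightarrow}\Psi(\SA)\overset{u}{\longrightarrow}\cdots,\\
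&\cdots\overset{u}{\longrightarrow}\Phi(\SB)
\overset{v}{\longrightarrow}\Psi(\SB)
\overset{u}{\longrightarrow}\Phi(\SB)\overset{v}{\longrightarrow}\cdots,
\end{split}
\end{equation}
in which $\Psi(\SA)$ and $\Phi(\SB)$ occupy the even places. For a point
$(a,b)$ of $\Pi=\{(a,b)\in\ZZ^2\mid a\leq b\}$, let $\delta(a,b)$ be the
rank of the composite from the place $a$ to the place $b$ in the first
sequence, minus the same rank in the second one. By a path we mean a
finite sequence of points of $\Pi$ whose steps are $(1,0)$ or $(0,1)$.

\begin{definition}\label{def:comp}
We say that $\SA$ and $\SB$ are compatible if the following hold.
\begin{enumerate}
\item[(C1)] The integers $r$ and $r'$ are both zero or both positive.
\item[(C2)] For any $\lambda\in\CC^\ast\setminus\{1\}$ and $k\geq1$ we have
$|J_k(\SA,\lambda)-J_k(\SB,\lambda^{-1})|\leq d$.
\item[(C3)] For any path $x_0,\dots,x_4$ with $x_4=x_0+(2,2)$ we have
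$\sum_{j=1}^4|\delta(x_j)-\delta(x_{j-1})|\leq2d$.
\end{enumerate}
\end{definition}

These are finitely many distinct inequalities, because $\delta$ is
periodic and is constant for $b-a\gg0$. Our main result is as follows.

\begin{theorem}\label{MT-1}
For $\SA\in\SH_X$ and $\SB\in\SH_Y$ the following are equivalent.
\begin{enumerate}
\item[\rm(i)] There exists $\SM\in\Modhol(\SD_X)$ with
$\SM^\an\simeq\SA$ and $(\SM^\wedge)^\an\simeq\SB$.
\item[\rm(ii)] There exists $\SM\in\Modhol(\SD_X)$ with
$Sol_X(\SM)\simeq Sol_X(\SA)$ and $Sol_Y(\SM^\wedge)\simeq Sol_Y(\SB)$.
\item[\rm(iii)] $\SA$ and $\SB$ are compatible.
\end{enumerate}
Assume that they hold and that $d>0$. Take any rational numbers
$k_1>\dots>k_l>1$ and positive integers $r_1,\dots,r_l$ such that
\begin{equation}\label{eq:polygon}
k_jr_j\in\ZZ,\qquad \sum_j r_j=r,\qquad \sum_j k_jr_j=d.
\end{equation}
Then $\SM$ in {\rm(i)} can be chosen so that its exponential factors of
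order $>1$ at infinity are the branches of $z^{k_1},\dots,z^{k_l}$, those
of $z^{k_j}$ having total multiplicity $r_j$.
\end{theorem}

Any perverse sheaf with finitely many singular points comes from a
regular object of $\SH_X$. Hence Theorem \ref{MT-1} solves the problem
completely. The equalities \eqref{eq:polygon} are forced by the
stationary phase formula, so every conceivable Newton polygon occurs. In
particular, the inequalities are optimal for each Newton polygon.

The case $d=0$ is that of moderate irregularity. There (C2) contains the
reciprocity law of \cite{KT24}, and compatibility means that
$\sigma(\SA)$ is isomorphic to the quiver $\sigma(\SB)^\vee$ obtained by
exchanging the two vertices of $\sigma(\SB)$ (see Section
\ref{sec:quiver}). The choice of this isomorphism is exactly the
information needed to recover $\SM$.

\begin{theorem}\label{MT-2}
For $\SM\in\Modleq(\SD_X)$ Laplace integrals define a natural isomorphism
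$\alpha_\SM\colon\sigma(\SM^\an)\simto\sigma((\SM^\wedge)^\an)^\vee$. The
functor
\begin{equation}
\SM\longmapsto(\SM^\an,(\SM^\wedge)^\an,\alpha_\SM)
\end{equation}
is an equivalence from $\Modleq(\SD_X)$ to the category of triples
$(\SA,\SB,\alpha)$, where $\SA\in\SH_X$, $\SB\in\SH_Y$ and
$\alpha\colon\sigma(\SA)\simto\sigma(\SB)^\vee$.
\end{theorem}

In Section \ref{sec:laplace} we express the quivers at infinity of $\SM$
and $\SM^\wedge$ as two quotients of one quiver of rank $d$ over
$\CC[T,T^{-1}]$. In Section \ref{sec:glue} we deduce Theorem \ref{MT-2}.
The analytic content of these two sections is a variant of the
description of $\SM^\wedge$ at finite distance in \cite{Mal91} and
\cite{Moc18}. We prove it directly, in the form that we need. For systems
with regular singularities at finite distance, constructions related to
Theorem \ref{MT-2} appear in Balser-Jurkat-Lutz \cite{BJL81}, Boalch
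\cite{Boa15} and Tang-Xu \cite{TX24}. The main new steps are in Section
\ref{sec:main}. There we characterize numerically the pairs of quivers
which are two such quotients, and then we construct a Stokes filtration
from any such pair by using vector bundles on the projective line with
coordinate $T$. Away from the eigenvalue $1$, the first step is an
interlacing theorem of the kind found by S\'a \cite{Sa79} and Thompson
\cite{Tho79} for invariant factors. We do not treat the analogous problem
in several variables.

\section{Preliminaries}\label{prelim}

In this section, we fix our notations and state the classical results on
which we rely. For the general theory we refer to \cite{HTT08} and
\cite{Mal91}.

\subsection{Quivers}\label{sec:quiver}

Set $R=\CC[T,T^{-1}]$. By a quiver we mean a system $V=(V_0,V_1,u,v)$ of
finitely generated $R$-modules and $R$-linear maps $u\colon V_0\to V_1$,
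$v\colon V_1\to V_0$ such that $vu=T-1$ and $uv=T-1$. Quivers form an
abelian category. The modules $V_0$ and $V_1$ have the same rank, which we
call the rank of $V$. We say that $V$ is finite if its rank is zero, and
torsion-free if $V_0$ and $V_1$ are. The index
\begin{equation}
\chi(V)=\dim\Coker v-\dim\Ker v
\end{equation}
is additive in exact sequences. If $V$ is finite, it equals
$\dim V_0-\dim V_1$. If $V$ is torsion-free of rank $d$, then $u$ and $v$
are injective and
\begin{equation}\label{eq:coker}
\dim\Coker v=\chi(V),\qquad \dim\Coker u=d-\chi(V).
\end{equation}
For a finite quiver $V$ we set $V^\vee=(V_1,V_0,-T^{-1}v,u)$, with the
action of $T$ replaced by its inverse.

\subsection{Quivers at infinity}\label{sec:inf}

Any $\SA\in\SH_X$ is of the form $\SM^\an$, and there is a unique such
$\SM$ which is regular at infinity. We have
\begin{equation}\label{eq:sections}
\Gamma(X^\an;\SM^\an)=\SO(\CC)\otimes_{\CC[z]}M.
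\end{equation}
Indeed, a good filtration is stationary outside the finitely many
singular points. So any global section lies in the analytification of one
of its terms, which is a coherent $\SO_X$-module.

Let $\tl{U}_X$ be the universal covering of the exterior of a closed disk
centered at $0$ and containing the singular points. On $\SO(\tl{U}_X)$ we
set $(Tf)(z)=f(e^{2\pi\ii}z)$. We define
\begin{equation}
\Psi(\SA)=\Hom_W(M,\SO(\tl{U}_X)),\qquad
\Phi(\SA)=\Hom_W(M,\SO(\tl{U}_X)/\SO(\CC)).
\end{equation}
Let $u$ be induced by the projection and $v$ by $T-1$. By
\eqref{eq:sections} this gives a contravariant functor $\sigma$ from
$\SH_X$ to finite quivers. We also write $\sigma(\SM)$, $\Psi(\SM)$ etc.

Set $F=Sol_X(\SA)$. For a simply connected domain $H\subset\tl{U}_X$ we
have $\mathrm{RHom}_W(M,\SO(H))\simeq\mathrm{R}\Gamma(H;F)\simeq\Psi(\SA)$.
Therefore the restriction
\begin{equation}\label{eq:continue}
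\Phi(\SA)\simto\Hom_W(M,\SO(H)/\SO(\CC))
\end{equation}
is bijective, and $\Phi(\SA)$ is the relative cohomology
$H^1(X^\an,\tl{U}_X;F)$. A relative class is represented by a $1$-cocycle
on $X^\an$ with a primitive $\beta$ on $\tl{U}_X$, and $v$ sends it to
$(T-1)\beta$. Hence $\sigma(\SA)$ depends only on $F$. By the index
theorem, $\dim\Phi(\SA)=\rk\SA-\chi(X^\an;F)=\nu(\SA)$. We shall use the
following classical fact.

\begin{proposition}[{see \cite[Chapter II]{Mal91}}]\label{prop:disk}
The functor $\sigma$ is an anti-equivalence from the category of regular
objects of $\SH_X$ with no singular point other than $0$ to that of
finite quivers.
\end{proposition}

\subsection{Stokes filtrations}\label{sec:stokes}

Let $\mathcal{P}$ be the set of finite sums $\varphi=\sum c_kz^k$ with
rational exponents $k>0$, regarded as functions on $\tl{U}_X$. The order
of $\varphi$ is its largest exponent, and $0$ has order $0$. For
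$\theta\in\RR$ we write $\varphi\leq_\theta\psi$ if $\varphi=\psi$ or if
the leading term of $\varphi-\psi$ has negative real part on the ray
$\arg z=\theta$.

Let $\Psi$ be a finite-dimensional $R$-module. A Stokes filtration on
$\Psi$ is a family of subspaces $\Psi_\theta^{\leq\varphi}$
$(\theta\in\RR,\ \varphi\in\mathcal{P})$ such that
$T\Psi_\theta^{\leq\varphi}=\Psi_{\theta-2\pi}^{\leq T\varphi}$ and such
that, locally in $\theta$, there is a splitting
\begin{equation}
\Psi=\bigoplus_\psi\Psi_\psi,\qquad
\Psi_\theta^{\leq\varphi}=\bigoplus_{\psi\leq_\theta\varphi}\Psi_\psi.
\end{equation}
The $\psi$ with $\Psi_\psi\neq0$ are its exponential factors, and
$\dim\Psi_\psi$ is their multiplicity. We call $\theta$ generic if
$\leq_\theta$ is a total order on the set formed by $0$ and the
exponential factors. The other directions form a discrete set.

On $\Psi(\SM)$ there is a Stokes filtration, for which
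$f\in\Psi_\theta^{\leq\varphi}$ means that $e^{-\varphi}f(m)$ has at most
polynomial growth on an open sector around $\theta$, for any $m\in M$.
The theorem of Deligne, Malgrange and Sibuya, combined with GAGA, reads
as follows.

\begin{theorem}[{see \cite[Chapters I and IV]{Mal91}, \cite{Sab13}}]
\label{thm:RH}
The functor which sends $\SM$ to $\SM^\an$ with the Stokes filtration on
$\Psi(\SM)$ is an equivalence from $\Modhol(\SD_X)$ to the category of
objects $\SA\in\SH_X$ endowed with a Stokes filtration on $\Psi(\SA)$.
\end{theorem}

For a Stokes filtration on $\Psi$ we set
\begin{equation}
L^+_\theta=\bigcup_{c\in\CC}\Psi_\theta^{\leq cz},\qquad
L^-_\theta=\bigcap_{c\in\CC}\Psi_\theta^{\leq cz}.
\end{equation}
These are the solutions of at most exponential growth and those of
superexponential decay, respectively. In a local splitting, $L^-_\theta$
is the sum of the $\Psi_\psi$ with $\ord\psi>1$ and $\psi\leq_\theta0$,
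and $L^+_\theta$ is obtained by adding those with $\ord\psi\leq1$. We get
subsheaves $L^-\subset L^+$ of the constant sheaf $\Psi_\RR$, and
$L^+/L^-$ is constant. Its stalk $\Psi^\flat$ is an $R$-module. The images
of the $\Psi_\theta^{\leq\varphi}$ with $\ord\varphi\leq1$ determine a
Stokes filtration on it, whose factors have order $\leq1$.

Stokes filtrations can be refined. Let $\kappa\geq1$. Suppose that all
the non-zero factors of $\Psi$ have order $>\kappa$, and that we are given
a new Stokes filtration on $\Psi^\flat$ with factors of order
$\leq\kappa$. Keep $\Psi_\theta^{\leq\varphi}$ for $\ord\varphi>\kappa$.
For $\ord\varphi\leq\kappa$, replace it by the inverse image of
$(\Psi^\flat)_\theta^{\leq\varphi}$ in $L^+_\theta$. The result is again a
Stokes filtration, since we obtain local splittings by decomposing the
summand $\Psi_0\simeq\Psi^\flat$.

\subsection{The stationary phase formula}

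Let $r(\SM)$ be the number of the exponential factors of $\Psi(\SM)$ of
order $>1$ and $d(\SM)$ the sum of their orders, both counted with
multiplicities. We need only the following consequences of the stationary
phase formula.

\begin{proposition}[{see \cite[Chapter V]{Mal91}, \cite{Sab08},
\cite{KT23}}]\label{prop:sp}
Let $\SM\in\Modhol(\SD_X)$.
\begin{enumerate}
\item[\rm(i)] We have $\nu(\SM^\wedge)=\rk\SM-r(\SM)$ and
$\rk\SM^\wedge=\nu(\SM)+d(\SM)-r(\SM)$.
\item[\rm(ii)] The module $\SM^\wedge$ is regular at infinity if and only
if $r(\SM)=0$ and $\SM^\an$ is regular with no singular point other than
$0$.
\end{enumerate}
\end{proposition}

\section{Quivers at infinity of Fourier transforms}\label{sec:laplace}

In this section, we calculate $\sigma(\SM^\wedge)$ for an arbitrary
holonomic $\SM$. Let $V$ be a finite quiver with a Stokes filtration on
$\Psi=V_0$. By Proposition \ref{prop:disk} and Theorem \ref{thm:RH} such
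data always come from some $\SM\in\Modhol(\SD_X)$. We set
\begin{equation}
E=H^1_c(\RR;L^+),\qquad E^-=H^1_c(\RR;L^-).
\end{equation}
Choose a non-empty $2\pi$-periodic discrete set $D\subset\RR$ containing
the non-generic directions. Then we have exact sequences
\begin{equation}\label{eq:present}
0\longrightarrow\bigoplus_{\theta\in D}L^\pm_\theta\longrightarrow
\bigoplus_{I}L^\pm(I)\longrightarrow H^1_c(\RR;L^\pm)\longrightarrow0,
\end{equation}
where $I$ runs over the components of $\RR\setminus D$. In other words,
$E$ is spanned by symbols $[f,\theta]$, linear in $f\in L^+_\theta$, which
do not change when $\theta$ moves in such a way that $f$ stays in
$L^+_\theta$. It is a finitely generated $R$-module by
$T[f,\theta]=[Tf,\theta-2\pi]$. We denote the map $E\to\Psi$,
$[f,\theta]\mapsto f$ by $\eta\mapsto\bar\eta$. Since $L^+/L^-$ is
constant, there is an exact sequence
\begin{equation}\label{eq:flat}
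0\longrightarrow E^-\longrightarrow E\longrightarrow\Psi^\flat
\longrightarrow0.
\end{equation}

\begin{lemma}\label{lem:E}
The module $E^-$ is torsion-free of rank $d(\SM)$. The map $E\to\Psi$ is
surjective and its kernel is torsion-free.
\end{lemma}

\begin{proof}
By \eqref{eq:present}, the rank of $E^-$ is the number of times in one
period that a factor of order $>1$ becomes $\leq_\theta0$ as $\theta$
increases, counted with multiplicities. This is $d(\SM)$. By the
Phragm\'en-Lindel\"of principle, $L^-$ has no non-zero section over
$[0,\pi]$. Hence the map
\begin{equation}
H^1_c(\RR_{<0};L^-)\oplus H^1_c(\RR_{>\pi};L^-)\longrightarrow E^-
\end{equation}
is injective. An eigenvector of $T$ would lie in the images of both
summands, so $E^-$ is torsion-free.

The kernel of $E\to\Psi$ is $H^0_c(\RR;\Psi_\RR/L^+)$. It is torsion-free
because $T$ translates supports. Finally, take a linear form on $\Psi$
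which kills all the $L^+_\theta$. In a splitting near any $\theta$, it
kills every $\Psi_\psi$ except possibly those with $\ord\psi>1$ and
$-\psi\leq_\theta0$. So it is a solution of the dual connection with
superexponential decay in all directions, and it vanishes.
\end{proof}

We define a quiver $P$ and its subquiver $P^-$ by
\begin{gather}
P_0=E,\qquad P_1=\{(\eta,\phi)\in E\oplus V_1\mid\bar\eta=v\phi\},
\qquad P^-=(E^-,uE^-),\label{eq:P}\\
u(\eta)=((T-1)\eta,u\bar\eta),\qquad v(\eta,\phi)=\eta.\notag
\end{gather}
By Lemma \ref{lem:E}, $P$ has rank $d(\SM)$ and the natural morphism
$P\to V$ is surjective. Its kernel is torsion-free, and $v$ is bijective
on it. Similarly $P^-$ is torsion-free, and $u$ is bijective on it.

\begin{theorem}\label{thm:laplace}
Let $\SM\in\Modhol(\SD_X)$ and $V=\sigma(\SM)$. Then there is a natural
isomorphism $P/P^-\simto\sigma(\SM^\wedge)^\vee$.
\end{theorem}

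\begin{proof}
\emph{Step 1: the morphism.}
Fix $z_0\in\tl{U}_X$ with $\arg z_0=0$. Let $\gamma_\theta$ be the contour
in $\tl{U}_X$ which goes from $z_0$ to $z_0e^{\ii\theta}$ along the circle
and then radially to infinity. For $f\in L^+_\theta$ and $m\in M$ we set
\begin{equation}
\ell[f,\theta](m)=\int_{\gamma_\theta}f(m)(z)e^{-zw}dz.
\end{equation}
This converges on a half-plane $\Re(we^{\ii\theta})>C$ independent of $m$,
which we lift to $\tl{U}_Y$ around $\arg w=-\theta$. For $\eta=[f,\theta]$
we have
\begin{equation}\label{eq:parts}
\ell(\eta)(zm)=-\partial_w\ell(\eta)(m),\qquad
\ell(\eta)(\partial_zm)=w\ell(\eta)(m)-\bar\eta(m)(z_0)e^{-z_0w}.
\end{equation}
Thus $\ell(\eta)$ is a solution of $\SM^\wedge$ modulo entire functions,
and by \eqref{eq:continue} its values continue analytically to
$\tl{U}_Y$. By Cauchy's theorem $\ell$ respects the relations among the
symbols. So it is defined on $E$, and we get classes
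$[\ell(\eta)]\in\Phi(\SM^\wedge)$.

For $\phi\in\Phi(\SM)$ choose a lift $\tl\phi(m)\in\SO(\tl{U}_X)$ of
$\phi(m)$ and set
\begin{equation}
\ell_0(\phi)(m)=\int_{z_0}^{z_0e^{2\pi\ii}}\tl\phi(m)(z)e^{-zw}dz.
\end{equation}
This entire function is independent of the lift. It satisfies
\eqref{eq:parts} with the boundary term $+(v\phi)(m)(z_0)e^{-z_0w}$. Hence
$\ell(\eta)+\ell_0(\phi)\in\Psi(\SM^\wedge)$ for $(\eta,\phi)\in P_1$. The
substitution $z\mapsto e^{2\pi\ii}z$ gives
\begin{equation}
\ell(T\eta)+\ell_0(u\bar\eta)=T^{-1}\ell(\eta).
\end{equation}
So $u(\eta)\in P_1$ is sent to $(T^{-1}-1)\ell(\eta)=-T^{-1}v[\ell(\eta)]$.
Therefore the maps $\eta\mapsto[\ell(\eta)]$ and
$(\eta,\phi)\mapsto\ell(\eta)+\ell_0(\phi)$ form a morphism
$P\to\sigma(\SM^\wedge)^\vee$. It is independent of $z_0$ and natural in
$\SM$. It kills $P^-$, since $\ell(\eta)$ takes entire values for
$\eta\in E^-$.

By \eqref{eq:flat} we have $\dim(P/P^-)_0=\rk\SM-r(\SM)$, and by
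\eqref{eq:coker} we have $\chi(P/P^-)=\chi(V)-d(\SM)$. Proposition
\ref{prop:sp} (i) now shows that $P/P^-$ and $\sigma(\SM^\wedge)^\vee$ have
the same dimension at each vertex. It remains to prove the injectivity.

\emph{Step 2: the vertex $0$.}
Let $f\in L^+_\theta$ and $m\in M$, and let $g\in\SO(\tl{U}_Y)$ be any
function congruent to $\ell[f,\theta](m)$ modulo $\SO(\CC)$. For small
$\varepsilon>0$ and large $\tau>0$, let $\Gamma$ be the arc $|w|=\tau$,
$|\arg w+\theta|\leq\pi/2+2\varepsilon$. We claim that
\begin{equation}\label{eq:inv}
f(m)(z)=\frac{1}{2\pi\ii}\int_\Gamma g(w)e^{zw}dw
+O(e^{-\tau|z|\sin\varepsilon})\qquad(|\arg z-\theta|\leq\varepsilon/2).
\end{equation}
First let $g$ be the Laplace integral over the ray starting at
$z_1=z_0e^{\ii\theta}$. Rotating this ray about $z_1$ by angles up to
$3\varepsilon$, we find $e^{z_1w}g(w)=O(1/|w|)$ for
$|\arg w+\theta|\leq\pi/2+2\varepsilon$. So the contour of the Laplace
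inversion formula can be deformed into $\Gamma$ and the two radial rays
issuing from its ends. On these rays
$|e^{(z-z_1)w}|\leq e^{-|z-z_1||w|\sin\varepsilon}$ for large $z$ in our
sector, which gives \eqref{eq:inv}. If we add an entire function to $g$,
we can move its integral to the chord of $\Gamma$, where
$|e^{zw}|\leq e^{-\tau|z|\sin\varepsilon}$. This proves the claim.

If $[\ell[f,\theta]]=0$, we may take $g=0$ and $\tau$ arbitrarily large,
so $f\in L^-_\theta$. As $E/E^-\simeq L^+_\theta/L^-_\theta$, the morphism
is injective at the vertex $0$.

\emph{Step 3: the vertex $1$.}
Suppose that $(\eta,\phi)\in P_1$ and $\ell(\eta)+\ell_0(\phi)=0$. By Step 2
we have $\eta\in E^-$. After subtracting an element of $uE^-$, we can
write
\begin{equation}
\eta=\sum_{j=1}^s[f_j,\theta_j],\qquad f_j\in L^-_{\theta_j},\quad
0<\theta_1<\dots<\theta_s<2\pi,
\end{equation}
with $s\geq1$ and generic $\theta_j$. Let $\gamma$ be the union of the
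circle $|z|=z_0$ and the outgoing rays in the directions $\theta_j$. For
$m\in M$ define a function $\omega_m$ on $\gamma$ to be $f_j(m)$ on the
$j$-th ray and $\tl\phi(m)+\sum_{\theta_j>\arg z}f_j(m)$ on the circle,
where $0<\arg z<2\pi$. Since $\sum f_j=v\phi$, it has no jump at $z_0$. At
each junction its incoming value is the sum of its two outgoing values.
Our assumption says that
\begin{equation}\label{eq:moments}
\int_\gamma\omega_m(\zeta)e^{-\zeta w}d\zeta=0\qquad(w\in\CC).
\end{equation}
Set $\theta_0=\theta_s-2\pi$ and $\theta_{s+1}=\theta_1+2\pi$. For
$0\leq j\leq s$ let $g_j(m)$ be the Cauchy transform
\begin{equation}
\frac{1}{2\pi\ii}\int_\gamma\frac{\omega_m(\zeta)}{\zeta-z}d\zeta
\end{equation}
on the sector $|z|>z_0$, $\theta_j<\arg z<\theta_{j+1}$. It does not
depend on the lift $\tl\phi(m)$. The map $g_j$ commutes with $\partial_z$
by integration by parts, and with $z$ by \eqref{eq:moments} for $w=0$.
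Hence $g_j\in\Psi(\SM)$, and $g_0=Tg_s$. Moreover \eqref{eq:moments} and
the identity
$(1-e^{-(\zeta-z)w})/(\zeta-z)=\int_0^we^{-(\zeta-z)t}dt$ imply
\begin{equation}
g_j(m)(z)=\frac{e^{zw}}{2\pi\ii}\int_\gamma
\frac{e^{-\zeta w}\omega_m(\zeta)}{\zeta-z}d\zeta\qquad(w\in\CC).
\end{equation}
The last integral is bounded near infinity on closed subsectors. Thus
$g_j\in L^-_\theta$ for $\theta_j<\theta<\theta_{j+1}$, and also at the two
end points because they are generic.

The jump formula along the rays gives $f_j=g_j-g_{j-1}$. Therefore
\begin{equation}
\eta=[g_s,\theta_s]-[g_0,\theta_0]=(1-T)[g_s,\theta_s].
\end{equation}
The jump formula along the last arc shows that $\tl\phi(m)+g_s(m)$ extends
holomorphically to the disk $|z|<z_0$, hence is entire. So $\phi=-ug_s$,
and $(\eta,\phi)=-u[g_s,\theta_s]\in uE^-$.
\end{proof}

\section{Proof of Theorem \ref{MT-2}}\label{sec:glue}

If $\SM\in\Modleq(\SD_X)$, then $P=\sigma(\SM)$ and $P^-=0$. We take for
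$\alpha_\SM$ the isomorphism of Theorem \ref{thm:laplace}. For general
$\SM$, the same theorem gives an isomorphism
\begin{equation}\label{eq:transport}
\Psi(\SM)^\flat\simto(\sigma(\SM^\wedge)^\vee)_0=\Phi(\SM^\wedge).
\end{equation}
We transport the Stokes filtration of the left hand side by it. Let
$\mathcal{S}$ be the category of finite quivers $V$ with a Stokes
filtration on $V_0$ whose factors have order $\leq1$.

\begin{proposition}\label{prop:B}
The transported filtration depends only on $\SB=(\SM^\wedge)^\an$, and is
functorial in $\SB$. The resulting functor $\SB\mapsto\sigma(\SB)^\vee$ is
an anti-equivalence from $\SH_Y$ to $\mathcal{S}$.
\end{proposition}

\begin{proof}
For the first assertion, we have to show that any morphism
$h\colon(\SM'^\wedge)^\an\to(\SM^\wedge)^\an$ respects the transported
filtrations. Let $\ord\varphi\leq1$ and
$f\in\Psi(\SM)_\theta^{\leq\varphi}$. Let $\phi\in\Phi(\SM^\wedge)$ be the
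image of $f$ by \eqref{eq:transport}. Choose a solution $f'$ of $\SM'$, of
at most exponential growth around $\theta$, whose image is $\phi\circ h$.
We shall prove that $f'\in\Psi(\SM')_\theta^{\leq\varphi}$.

Let $m'\in M'$. By \eqref{eq:sections} we can write $h(m')=\sum_k h_km_k$
with entire functions $h_k(w)$ and $m_k\in M$. If $g_k$ lifts $\phi(m_k)$,
then $\sum h_kg_k$ lifts $(\phi\circ h)(m')$. Take $C>0$ such that
$|\varphi|\leq C|z|$ and $|d\varphi/dz|\leq C$ for large $z$. We apply
\eqref{eq:inv} to $f$ and $f'$ with the same $\Gamma$ and with
$\tau\sin\varepsilon\geq C$. The error terms are then
$O(e^{\Re\varphi})$. Fix $k$ and set $I(z)=\int_\Gamma g_ke^{zw}dw$. For
some $N\geq0$ we get $I=O(|z|^Ne^{\Re\varphi})$ on a sector around
$\theta$. It suffices to prove the same bound for
\begin{equation}
\int_\Gamma h_kg_ke^{zw}dw=\sum_{n\geq0}c_nI^{(n)}(z),\qquad
\text{where } h_k=\sum_{n\geq0}c_nw^n.
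\end{equation}
Take a smaller sector and $\beta>0$ such that, for $z$ in it, the disk of
radius $\beta|z|$ around $z$ lies in the original one. There is $K>0$ with
\begin{equation}
|I^{(n)}(z)|\leq K^{n+1}|z|^Ne^{\Re\varphi(z)}\qquad(n\geq0).
\end{equation}
Indeed, for $1\leq n\leq\beta|z|$ this is Cauchy's estimate on the disk of
radius $n$, on which $\varphi$ differs from $\varphi(z)$ by at most $Cn$.
For $n>\beta|z|$ it follows from $I^{(n)}=O(\tau^ne^{\tau|z|})$ and
$e^{\tau|z|}\leq e^{(\tau+C)n/\beta}e^{\Re\varphi}$. Since $h_k$ is entire,
$\sum|c_n|K^n$ converges, and the first assertion follows.

Let $\mathcal{C}$ be the category of the $\SM$ such that $\SM^\wedge$ is
regular at infinity. Then $\SM\mapsto(\SM^\wedge)^\an$ is an equivalence
from $\mathcal{C}$ to $\SH_Y$. By Propositions \ref{prop:sp} (ii) and
\ref{prop:disk} and Theorem \ref{thm:RH}, the functor
$\SM\mapsto\sigma(\SM)$ is an anti-equivalence from $\mathcal{C}$ to
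$\mathcal{S}$. The natural isomorphism $\alpha_\SM$ gives the second
assertion.
\end{proof}

Now to a triple $(\SA,\SB,\alpha)$ we associate $\SA$ with the Stokes
filtration on $\Psi(\SA)$ pulled back by $\alpha$. By Proposition
\ref{prop:B} this is an equivalence onto the category of objects of
$\SH_X$ endowed with a Stokes filtration whose factors have order
$\leq1$. Its composite with the functor of Theorem \ref{MT-2} is the
restriction of the equivalence of Theorem \ref{thm:RH}. This proves
Theorem \ref{MT-2}. \qed

\begin{corollary}
Suppose that $\sigma(\SA)\simeq\sigma(\SB)^\vee$. Then the isomorphism
classes of the modules $\SM$ with $\SM^\an\simeq\SA$ and
$(\SM^\wedge)^\an\simeq\SB$ correspond bijectively to the orbits of
$\Aut\SA\times\Aut\SB$ on the set of isomorphisms
$\sigma(\SA)\simto\sigma(\SB)^\vee$.
\end{corollary}

\begin{proof}
Any such $\SM$ lies in $\Modleq(\SD_X)$ by Proposition \ref{prop:sp} (i),
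so Theorem \ref{MT-2} applies.
\end{proof}

\section{Proof of Theorem \ref{MT-1}}\label{sec:main}

Theorem \ref{thm:laplace} leads us to the following notion. We first
characterize it numerically and then realize it by Stokes filtrations.
Examples are given at the end of the section.

\begin{definition}
Two finite quivers $V$ and $V'$ are $d$-linked if there exist a quiver
$G$ of rank $d$ and surjections $G\to V$ and $G\to V'$ with torsion-free
kernels.
\end{definition}

\subsection{A criterion for linked quivers}

Fix $\lambda\in\CC^\ast$. To a quiver $G$ we attach a sequence of maps
$N\colon G_{(a)}\to G_{(a+1)}$ $(a\in\ZZ)$ of period $\varpi$. If
$\lambda\neq1$, we set $\varpi=1$, $G_{(a)}=G_0$ and $N=T-\lambda$. If
$\lambda=1$, we set $\varpi=2$ and $G_{(a)}=G_{a\bmod2}$, and $N$ is
alternately $u$ and $v$. In both cases $N^\varpi=T-\lambda$.

Choose $\iota\colon\ZZ\to\ZZ$ such that $\iota(b+1)-\iota(b)$ is the index
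$\dim\Coker N-\dim\Ker N$ of $N$ on $G_{(b)}$. For finite $G$ we take
$\iota(b)=\dim G_{(b)}$. For $(a,b)\in\Pi$ we set
\begin{equation}
I(a,b)=N^{b-a}G_{(a)},\qquad\rho_G(a,b)=\iota(b)-\dim G_{(b)}/I(a,b).
\end{equation}
If $G$ is finite, this is the rank of $N^{b-a}$ on $G_{(a)}$. In general,
$\rho_G$ increases by the rank of $G$ under the translation by
$(\varpi,\varpi)$, and we have
\begin{equation}\label{eq:ts}
\begin{split}
t_G(a,b)&:=\rho_G(a,b)-\rho_G(a-1,b)=\dim I(a,b)/I(a-1,b),\\
s_G(a,b)&:=\rho_G(a,b)-\rho_G(a,b+1)=\dim(I(a,b)\cap\Ker N).
\end{split}
\end{equation}
By a loop we mean a path from a point $x$ to $x+(\varpi,\varpi)$. The
variation of a function along a path is the sum of the absolute values of
its increments.

\begin{proposition}\label{prop:link}
Finite quivers $V$ and $V'$ are $d$-linked if and only if, for any
$\lambda\in\CC^\ast$, the function $\delta=\rho_V-\rho_{V'}$ has variation
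$\leq2d$ along every loop.
\end{proposition}

\begin{proof}
Let $G\to V$ be a surjection with torsion-free kernel. It is injective on
$\Ker N$, so \eqref{eq:ts} gives $t_G\geq t_V$ and $s_G\leq s_V$. This
means that $c=\rho_G-\rho_V$ is non-decreasing along paths. It increases
by $d$ along a loop. The same holds for $c'=\rho_G-\rho_{V'}$. As
$\delta=c'-c$, the condition is necessary.

Conversely, assume the condition. We fix $\lambda$ and for the moment
replace $V$ and $V'$ by their generalized $\lambda$-eigenspaces. This
changes $\delta$ by a constant. Then $\rho_V$ and $\rho_{V'}$ vanish for
$b-a\geq n_0$, for some $n_0\geq0$. By the graded Jordan normal form, $V$
is a direct sum of strings $S[a,b]$, that is, Jordan chains of $N$
starting at the place $a$ and ending at the place $b$. Here $(a,b)\in\Pi$
is taken modulo $(\varpi,\varpi)$. The number $t_V(a,b)$ counts the
summands $S[a,b']$ with $b'\geq b$, and $s_V(a,b)$ counts the summands
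$S[a',b]$ with $a'\leq a$.

Give a step from $x$ to $y$ the weight $\max\{0,\delta(x)-\delta(y)\}$,
and let $\wt\gamma$ be the total weight of a path $\gamma$. The weight of
a loop is half the variation of $\delta$ along it, hence at most $d$. For
$y=(a,b)\in\Pi$ we set
\begin{equation}\label{eq:c}
c(y)=\max\{kd+\wt\gamma\mid k\in\ZZ,\
\gamma\text{ is a path from }(k\varpi,k\varpi)\text{ to }y\}.
\end{equation}
To see that the maximum exists, project $\gamma$ to the cylinder
$\RR^2/\ZZ(\varpi,\varpi)$. If the projection is not injective, a part of
it is a simple closed curve. Such a curve winds at most once around the
cylinder, so this part of $\gamma$ is a loop. Delete it and translate the
preceding part by $(\varpi,\varpi)$. This does not decrease
$kd+\wt\gamma$. Paths with injective projection have bounded weight, since
only finitely many steps on the cylinder have non-zero weight. As
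$k\varpi\leq a$, the maximum exists.

By \eqref{eq:c}, the increment of $c$ along a step is at least its weight.
So both $c$ and $c'=c+\delta$ are non-decreasing along paths. They increase
by $d$ along loops. Set $\rho=\rho_V+c=\rho_{V'}+c'$, and define $t$ and
$s$ from $\rho$ by the differences in \eqref{eq:ts}. Then
\begin{equation}\label{eq:ineq}
t\geq\max\{t_V,t_{V'}\},\qquad s\leq\min\{s_V,s_{V'}\}.
\end{equation}
We claim that
\begin{gather}
\mu(a,b):=t(a,b)-t(a,b+1)=s(a,b)-s(a-1,b)\geq0,\label{eq:mu}\\
s(a,b)=0\qquad(b-a\geq n_0).\label{eq:szero}
\end{gather}
Take a path which realizes $c(y)$ for $y=(a,b+1)$. Its last step starts at
one of the points $(a,b)$ and $(a-1,b+1)$. Call this point $y_1$ and the
other one $y_2$. Then $c(y)-c(y_1)$ equals the weight of the step, so
$c(y)=c(y_1)$ or $c'(y)=c'(y_1)$. In the first case, $\mu(a,b)$ is the sum
of $c(y_2)-c(a-1,b)\geq0$ and the multiplicity of $S[a,b]$ in $V$. In the
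second case we use $c'$ and $V'$ instead. This proves \eqref{eq:mu}. If
$b-a\geq n_0$, let $y_0=(a_0,a_0+n_0)$ be the last point of this form on
the same path. The later steps have weight zero, and there is a path from
$y_0$ to $(a,b)$. Hence $c(y)\leq c(y_0)\leq c(a,b)\leq c(y)$, which proves
\eqref{eq:szero}.

By \eqref{eq:ineq} and \eqref{eq:mu}, $t(a,b)$ is eventually equal to some
$\mu(a,\infty)\geq0$ as $b\to\infty$. By \eqref{eq:szero} we have
$\sum_{a=1}^{\varpi}\mu(a,\infty)=\rho(\varpi,b+\varpi)-\rho(0,b)=d$ for
$b\gg0$. Let $G^\lambda$ be the direct sum of the strings $S[a,b]$,
$0\leq a<\varpi$, with the multiplicities $\mu(a,b)$. It is a finite
quiver.

Now we return to the original $V$ and $V'$. The quivers
$\Lambda^0=(R,R,1,T-1)$ and $\Lambda^1=(R,R,T-1,1)$ satisfy
$\Hom(\Lambda^a,V)=V_a$. Using the numbers $\mu(a,\infty)$ for $\lambda=1$,
we set
\begin{equation}
G=(\Lambda^0)^{\mu(0,\infty)}\oplus(\Lambda^1)^{\mu(1,\infty)}
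\oplus\bigoplus_\lambda G^\lambda,
\end{equation}
where $\lambda$ runs over $1$ and the eigenvalues of $V$ and $V'$. It has
rank $d$, and for each such $\lambda$ we have $t_G=t$ and $s_G=s$. Regard
the summands $\Lambda^a$ as infinite strings. By $t_G\geq t_V$, the strings
of $V$ can be matched with distinct strings of $G$ which start at the same
place and are at least as long. Doing so for each $\lambda$, we obtain a
surjection $G\to V$. By $s_G\leq s_V$, the strings of $G^\lambda$ embed in
distinct strings of $V$ which end at the same place. So there is also a
morphism $G\to V$ which is injective on the torsion part of $G$. Both
properties are Zariski open in the finite-dimensional space $\Hom(G,V)$.
Hence a general morphism is surjective with torsion-free kernel. The same
applies to $V'$.
\end{proof}

\subsection{Construction of Stokes filtrations}

\begin{proposition}\label{prop:realize}
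Let $V$ and $V'$ be $d$-linked finite quivers with $\chi(V)-\chi(V')=d$.
Set $r=\dim V_0-\dim V'_0$ and assume that $0<r<d$. Let $k_j$ and $r_j$
$(1\leq j\leq l)$ be as in Theorem \ref{MT-1}. Then there is a Stokes
filtration on $V_0$ whose non-zero factors are the branches of the
$z^{k_j}$, with total multiplicities $r_j$, and for which the quivers
\eqref{eq:P} satisfy $P/P^-\simeq V'$.
\end{proposition}

\begin{proof}
Write $V=G/Q$ and $V'=G/Q'$, with $Q$ and $Q'$ torsion-free of rank $d$.
Then $\chi(Q')-\chi(Q)=d$. By \eqref{eq:coker} this forces that
\begin{equation}\label{eq:types}
\text{$v$ is bijective on $Q$ and $u$ is bijective on $Q'$.}
\end{equation}
It follows that $G_1=G_0\times_{V_0}V_1$ and $Q'_1=uQ'_0$. So it suffices to
find a Stokes filtration and an $R$-linear isomorphism
\begin{equation}\label{eq:goal}
E\simto G_0\quad\text{over $V_0$ which carries $E^-$ onto $Q'_0$.}
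\end{equation}
Write $d=mp$ and $r=mq$ with $\gcd(p,q)=1$, and set $\Psi=V_0$.

\emph{Step 1: two chains of lattices.}
Set $\SK=\CC(T)\otimes_RG_0$. Let $A$ and $B$ be lattices in $\SK$ over the
local rings of $\PP^1$ at $T=0$ and $T=\infty$, respectively. They extend
$Q_0$ to a vector bundle on $\PP^1$, whose cohomology is computed by the
map $Q_0\to\SK/A\oplus\SK/B$. We say that $(A,B)$ is acyclic for $Q_0$ if
this map is bijective, and similarly for $Q'_0$. We claim that there are
chains of lattices $A_j\supset A_{j+1}$ and $B_j\subset B_{j+1}$
$(j\in\ZZ)$, with successive quotients of dimension $m$, such that
$A_{j+p}=TA_j$, $B_{j+p}=TB_j$ and
\begin{equation}\label{eq:acyclic}
\text{$(A_j,B_j)$ is acyclic for $Q_0$,\qquad
$(A_{j+q},B_j)$ is acyclic for $Q'_0$.}
\end{equation}

Extend a basis $y_0,\dots,y_{d-1}$ of $Q_0$ to a sequence by
$y_{j+d}=Ty_j$. Let $A(y,j)$ be the lattice at $0$ generated by the $y_k$
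with $k\geq j$, and $B(y,j)$ the lattice at $\infty$ generated by those
with $k<j$. This pair is acyclic for $Q_0$. We do the same with a basis $x$
of $Q'_0$. Let $\Delta\in\CC(T)^\ast$ be the determinant of
$x_0,\dots,x_{d-1}$ with respect to $y_0,\dots,y_{d-1}$. Then
\begin{equation}\label{eq:det}
\sum_{\lambda\in\CC^\ast}\ord_\lambda\Delta
=\dim G_0/Q'_0-\dim G_0/Q_0=-r,
\end{equation}
where $\ord_\lambda$ is the order of vanishing. Shifting the numbering of
$x$ by one multiplies $\Delta$ by $\pm T$. So we may assume that
$\ord_\infty\Delta=0$ and $\ord_0\Delta=r$. The linear maps
$y_j\mapsto x_{j-r}$ and $y_j\mapsto x_j$ then have determinants which are
units at $0$ and at $\infty$, respectively. Correcting one column of each
by a unit, we get $g,h\in\SL(\SK)$ such that
\begin{equation}
gA(y,j)=A(x,j-r),\qquad hB(y,j)=B(x,j)\qquad(j\in\ZZ).
\end{equation}
Since $\SL_d(\CC(T))$ is generated by elementary matrices, there are
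$g_s,h_s\in\SL_d(\CC(T)[s])$ with $g_0=h_0=1$, $g_1=g$ and $h_1=h$. We set
$A_j=g_sA(y,mj)$ and $B_j=h_sB(y,mj)$. By periodicity, \eqref{eq:acyclic}
consists of finitely many conditions on $s\in\CC$, and they are Zariski
open. Those for $Q_0$ hold at $s=0$, and those for $Q'_0$ hold at $s=1$. So
all of them hold for general $s$.

\emph{Step 2: two sequences of subspaces.}
Let $G_{a,b}$ be the kernel of $G_0\to\SK/A_a\oplus\SK/B_b$. By
\eqref{eq:acyclic} this map is surjective for $a\leq b+q$, and
\begin{equation}\label{eq:compl}
G_0=Q_0\oplus G_{b,b}=Q'_0\oplus G_{b+q,b}.
\end{equation}
Hence for $b\leq a\leq b+q$ the space $G_{a,b}$ injects into $\Psi$ with
codimension $m(a-b)$. Let $H_k\subset\Psi$ be the image of $G_{k+1,k}$.
Then
\begin{equation}\label{eq:H}
G_{a,b}\simto\bigcap_{b\leq k<a}H_k\qquad(b\leq a\leq b+q).
\end{equation}
Indeed, the two lifts of a vector of $H_k\cap H_{k+1}$ both lie in
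$G_{k+1,k+1}$, so they coincide.

Next set $X_j=Q'_0\cap G_{j+q,j+1}$. By \eqref{eq:acyclic}, the space
$Q'_0\cap G_{a,b}$ has dimension $m(b+q-a)$ for $a\leq b+q$. In particular
$X_j$ has dimension $m$ and injects into $B_{j+1}/B_j$. Therefore
\begin{equation}\label{eq:X}
Q'_0\cap G_{a,b}=\bigoplus_{a-q\leq j<b}X_j\quad(a\leq b+q),\qquad
Q'_0=\bigoplus_{j\in\ZZ}X_j.
\end{equation}
Let $\bar X_j$ be the image of $X_j$ in $\Psi$. By \eqref{eq:X} for $a=b$,
any $q$ consecutive $\bar X_j$ are independent and of dimension $m$.
Moreover
\begin{equation}\label{eq:XH}
\bar X_j\subset H_k\quad(j<k<j+q),\qquad
\Psi=\bar X_j\oplus H_j=\bar X_j\oplus H_{j+q}.
\end{equation}
The inclusions follow from \eqref{eq:X}. For the first decomposition,
note that $X_j$ and $G_{j+1,j}$ lie in $G_{j+1,j+1}\simeq\Psi$ and meet
trivially by \eqref{eq:X}. For the second one, use $G_{j+q+1,j+q}$ and
$G_{j+q,j+q}$ in the same way.

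\emph{Step 3: the case $l=1$.}
Set $\varphi_j=e^{2\pi\ii j/q}z^{p/q}$ for $j\in\ZZ/q\ZZ$, and use the
coordinate $\xi=-p\theta/2\pi$ for directions. Then
\begin{equation}
\Re\varphi_j=|z|^{p/q}\cos\bigl(2\pi(j-\xi)/q\bigr).
\end{equation}
For $\xi\in\RR$ we set
\begin{equation}
I_\xi=\{j\in\ZZ\mid|j+q/2-\xi|\leq q/4\},\qquad
I'_\xi=\{k\in\ZZ\mid|k-\xi|\leq q/4\}.
\end{equation}
These sets inject into $\ZZ/q\ZZ$. They index the $\varphi_j$ with
$\Re\varphi_j\leq0$ and those with $\Re\varphi_j\geq0$, respectively. We
claim that there is a decomposition
$\Psi=K\oplus\bigoplus_{j\in\ZZ/q\ZZ}Z_j$ such that
\begin{equation}\label{eq:split}
Z_j=\bar X_j\quad(j\in I_\xi),\qquad
H_k=K\oplus\bigoplus_{j\not\equiv k}Z_j\quad(k\in I'_\xi).
\end{equation}
By \eqref{eq:H} the map $\Psi\to\bigoplus_{k\in I'_\xi}\Psi/H_k$ is
surjective. For $j\in I_\xi$ and $k\in I'_\xi$ we have $j\leq k\leq j+q$.
So by \eqref{eq:XH}, the space $\bar X_j$ maps isomorphically onto the
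summand $\Psi/H_k$ if $j\equiv k$ for some $k\in I'_\xi$, and it lies in
the kernel otherwise. We lift the remaining summands to get the remaining
$Z_k$. For $K$ we take a complement, in the kernel, of the direct sum of
the $\bar X_j$ $(j\in I_\xi)$ contained in it. This proves the claim.

Assign the factor $0$ to $K$ and $\varphi_j$ to $Z_j$. This defines
filtrations in all the directions close to $\xi$. In a generic one among
them, say $\xi'$, the terms below $0$ are sums of certain $\bar X_j$ with
$j\in I_{\xi'}\subset I_\xi$. The other terms are intersections of certain
$H_k$ with $k\in I'_{\xi'}\subset I'_\xi$. The indices which occur are
determined by the order of the factors at $\xi'$. So the filtration at
$\xi'$ is independent of $\xi$ and of the decomposition. We have
$T\bar X_j=\bar X_{j+p}$, $TH_k=H_{k+p}$ and $T\varphi_j=\varphi_{j+p}$,
while $\theta\mapsto\theta-2\pi$ is $\xi\mapsto\xi+p$. Choosing the
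decompositions $T$-equivariantly at the non-generic directions, we thus
obtain a Stokes filtration in which each $\varphi_j$ has multiplicity $m$.

By \eqref{eq:split} and \eqref{eq:H}, it satisfies
\begin{equation}
L^+_\theta=\bigcap_{k\in I'_\xi}H_k\simeq G_{a,b},\qquad
L^-_\theta=\bigoplus_{|j+q/2-\xi|<q/4}\bar X_j,
\end{equation}
where $a=\lfloor\xi+q/4\rfloor+1$ and $b=\lceil\xi-q/4\rceil$. When $\xi$
moves slightly, $G_{a,b}$ can only grow. So sending $[f,\theta]$ to the
lift of $f$ in $G_{a,b}$ defines an $R$-linear map $E\to G_0$ over $\Psi$.
The sheaf $L^-$ is the direct sum of the constant sheaves $\bar X_j$ on
bounded open intervals, and by \eqref{eq:X} the lift of $\bar X_j$ is
$X_j$. Hence $E^-$ maps isomorphically onto $\bigoplus X_j=Q'_0$. The
induced map $\Psi^\flat\to G_0/Q'_0$ is surjective by \eqref{eq:compl},
since $G_{a,b}\supset G_{b+q,b}$. Both spaces have dimension $\dim\Psi-r$.
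By \eqref{eq:flat} we obtain \eqref{eq:goal}.

\emph{Step 4: induction on $l$.}
Let $l\geq2$ and $d_1=k_1r_1$. First we construct an intermediate quiver.
A vector bundle on $\PP^1$ without cohomology is a sum of copies of
$\SO(-1)$. So by \eqref{eq:acyclic} there are a common basis $y$ of $Q_0$,
$A_0$ and $TB_0$, and a common basis $x$ of $Q'_0$, $A_q$ and $TB_0$. The
matrix of $x$ with respect to $y$ is regular and invertible at $\infty$.
Since $TA_0\subset A_q\subset A_0$, it is regular of corank $r$ at $0$.
After a constant change of the basis $x$, its first $r_1$ columns vanish
at $0$. After renumbering $y$, its leading minor $\Delta_1$ of size $d_1$
does not vanish at $\infty$.

By \eqref{eq:types}, the first $d_1$ vectors of $x$ generate a direct
summand $\tl Q'$ of $Q'$, and the last $d-d_1$ vectors of $y$ generate a
direct summand $\tl Q$ of $Q$. As $\Delta_1\neq0$, their sum is direct and
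$V''=G/(\tl Q\oplus\tl Q')$ is finite. The quiver $G/\tl Q$ shows that $V$
and $V''$ are $d_1$-linked, with $\chi(V)-\chi(V'')=d_1$. The quiver
$G/\tl Q'$ shows that $V''$ and $V'$ are $(d-d_1)$-linked. As in
\eqref{eq:det} we have
\begin{equation}
\dim V''_0=\dim V_0-\ord_0\Delta_1\leq\dim V_0-r_1.
\end{equation}
We add to $V''$ quivers $(\CC,\CC,1,\lambda-1)$, with distinct new
eigenvalues $\lambda\neq1$, until $\dim V''_0=\dim V_0-r_1$. This preserves
$\chi(V'')$ and, by Proposition \ref{prop:link}, both linking properties.

Apply Step 3 to $(V,V'')$ and $k_1$, and the induction hypothesis to
$(V'',V')$ and $k_2,\dots,k_l$. We mark the resulting objects by the
superscripts $1$ and $2$. Refine the first Stokes filtration by the second
one as in Section \ref{sec:stokes}, with $\kappa=k_2$. The sheaves $L^\pm$
of the refinement are the inverse images in $L^{1,+}$ of
$L^{2,\pm}\subset(V''_0)_\RR=L^{1,+}/L^{1,-}$. None of these sheaves has a
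non-zero section with compact support. Taking $H^1_c$, we find that
$E=E^1\times_{V''_0}E^2$ and that $E^-$ is the inverse image of $E^{2,-}$.
Now replace $G$ by $P^1\times_{V''}P^2$. The kernel of $G\to V$ is an
extension of the kernels of $P^1\to V$ and $P^2\to V''$, and that of
$G\to V'$ is an extension of $P^{2,-}$ and $P^{1,-}$. So \eqref{eq:types}
and \eqref{eq:goal} hold for this $G$.
\end{proof}

\subsection{End of the proof and examples}

Let $\SA\in\SH_X$ and $\SB\in\SH_Y$, and set $V=\sigma(\SA)$ and
$V'=\sigma(\SB)^\vee$. Then $\dim V_0-\dim V'_0=r$ and $\chi(V)-\chi(V')=d$.
For $\lambda=1$ the condition in Proposition \ref{prop:link} is (C3). For
$\lambda\neq1$ it is (C2), because $u$ identifies the generalized
$\lambda^{-1}$-eigenspaces of $\Psi(\SB)$ and $\Phi(\SB)$.

The implication (i)$\Rightarrow$(ii) is clear. Assume (ii). Then
$V\simeq\sigma(\SM)$ and $V'\simeq\sigma(\SM^\wedge)^\vee$. By Proposition
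\ref{prop:sp} (i) we have $r=r(\SM)$ and $r'=d(\SM)-r(\SM)$, which gives
(C1) and $d=d(\SM)$. By Lemma \ref{lem:E} and Theorem \ref{thm:laplace},
the quiver $P$ shows that $V$ and $V'$ are $d$-linked. Hence (C2) and (C3)
hold.

Assume (iii). By Proposition \ref{prop:link}, $V$ and $V'$ are $d$-linked.
If $d=0$, they are isomorphic and (i) follows from Theorem \ref{MT-2}. If
$d>0$, then $0<r<d$ by (C1). Choose $k_j$ and $r_j$ as in the theorem, for
instance $l=1$ and $k_1=d/r$. Proposition \ref{prop:realize} gives a Stokes
filtration on $\Psi(\SA)$ and an isomorphism $P/P^-\simeq V'$. In
particular $\Psi(\SA)^\flat\simeq V'_0$. We refine this Stokes filtration
by the one on $V'_0$ attached to $\SB$ in Proposition \ref{prop:B}. This
changes neither $L^\pm$ nor the factors of order $>1$. By Theorem
\ref{thm:RH} we obtain $\SM\in\Modhol(\SD_X)$ with $\SM^\an\simeq\SA$. By
Theorem \ref{thm:laplace} there are isomorphisms
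\begin{equation}
\sigma(\SM^\wedge)^\vee\simeq P/P^-\simeq\sigma(\SB)^\vee,
\end{equation}
and by construction they respect the Stokes filtrations. Proposition
\ref{prop:B} then implies $(\SM^\wedge)^\an\simeq\SB$. Theorem \ref{MT-1}
is proved. \qed

\medskip

We close with three examples.

\begin{example}
\begin{enumerate}
\item[\rm(i)] The bound in (C2) is attained by explicit equations. Let
$r,r'\geq1$, $d=r+r'$ and $\alpha,\beta,\alpha-\beta\notin\ZZ$. Let $\SM$
be defined by the operator
\begin{equation}
\partial_z^{\,r}\prod_{j=0}^{d-1}(z\partial_z-\alpha-j)
+z^{r'}\prod_{j=0}^{d-1}(z\partial_z-\beta-j).
\end{equation}
It has $r$ exponential factors of order $d/r$ at infinity, and the others
are zero. Both $\SM$ and $\SM^\wedge$ have a regular singularity at $0$ and
no other finite singular point. The non-integral exponents of $\SM$ at $0$
are the $\alpha+j$, and each gives a solution in $z^{\alpha+j}\CC\{z^d\}$.
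Those of $\SM^\wedge$ are the $-\beta-j-1$. So for
$\lambda=e^{2\pi\ii\alpha}$ we have $J_1(\SM,\lambda)=d$ and
$J_1(\SM^\wedge,\lambda^{-1})=0$.

\item[\rm(ii)] The condition (C3) is not a condition on the monodromy
representations alone. Since $\delta(0,0)=r$ and $\delta(1,1)=-r'$, the
path through $(0,0)$, $(1,1)$ and $(2,2)$ forces $\delta(0,1)$ and
$\delta(1,2)$ to lie in the interval $[-r',r]$. For $k\geq0$ take the
analytic modules
\begin{equation}
\SA=\SO^{\,k+1}\oplus(\SO(\ast0)/\SO)^k,\qquad
\SB=\SO\oplus\SO(\ast0)^k.
\end{equation}
All their monodromies are trivial and $r=r'=1$, so (C1) and (C2) hold.
One of $\delta(0,1)$ and $\delta(1,2)$ is $-k$, the other one is $0$, and
$\delta(a,b)=0$ for $b-a\geq2$. By Theorem \ref{MT-1}, this pair comes from
a holonomic module and its Fourier transform if and only if $k\leq1$.

\item[\rm(iii)] Let $\SA$ and $\SB$ be simple, with
$\rk\SA=\nu(\SA)=\rk\SB=\nu(\SB)=n$. Suppose that the monodromy at infinity
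of $\SA$ has $n$ distinct eigenvalues, all different from $1$. Then the
pair is realized if and only if the eigenvalues for $\SB$ are their
inverses. In this case $\Aut\sigma(\SA)\simeq(\CC^\ast)^n$, while $\SA$ and
$\SB$ have only scalar automorphisms. By Theorem \ref{MT-2} the modules
which realize the pair are parametrized by a torsor under
$(\CC^\ast)^{n-1}$.
\end{enumerate}
\end{example}

\end{document}
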